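\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SP}{\textsf{SP}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}

\title{\bf A short proof of Gichev's theorem\\ on convex hulls of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gichev proved that the convex hulls of the orbits of a compact linear
group are closed under Minkowski addition exactly when the group is
polar and its Weyl group is generated by reflections. We give a short
proof. By computing the length of one vector in two ways, we show that
the additivity allows one to choose a point in every orbit so that any
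two chosen points realize the distance between their orbits. The chosen
points span a Cartan subspace; for a finite group they form a closed
fundamental domain, which forces the group to be generated by
reflections.
\end{abstract}

\section{Introduction}

Let $\frv$ be a finite dimensional Euclidean space and
$G\subseteq\OO(\frv)$ a compact group, possibly disconnected, with Lie
algebra $\frg$. Every compact linear group has this form for a suitable
inner product. One calls $G$ {\it polar} when some linear subspace
$\fra$, a {\it Cartan subspace}, has two properties:
\begin{itemize}
\item[(A)] $G\fra=\frv$;
\item[(B)] $\frg a\perp\fra$ for every $a\in\fra$.
\end{itemize}
Here $\frg a$ is the tangent space at $a$ to the orbit $O_a=Ga$. Finite
groups are polar, with $\fra=\frv$. So is $\OO(n)$ acting on symmetric
matrices by conjugation, with the diagonal matrices as $\fra$. For the
general theory, see \cite{Da}, \cite{PT}. The restrictions to $\fra$ of
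the elements of $G$ that preserve it form the {\it Weyl group} $W$. By a
{\it Coxeter group} we mean a finite orthogonal group generated by
reflections in hyperplanes; the trivial group is included.

Write $\wh X$ for the convex hull of $X$, and
$X+Y=\{x+y:\,x\in X,\ y\in Y\}$. In \cite{Gi}, Gichev studied the
following semigroup property of $G$:
\begin{itemize}
\item[\SP:] for all $u,v\in\frv$ there is $w\in\frv$ with
$\wh O_u+\wh O_v=\wh O_w$.
\end{itemize}
Our purpose is to simplify the proof of his main result.

\begin{theorem}[Gichev]\label{main}
For a compact group $G\subseteq\OO(\frv)$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $G$ satisfies \SP;
\item[\rm(ii)] $G$ is polar, and the Weyl group of some (equivalently,
every) Cartan subspace is a Coxeter group.
\end{itemize}
\end{theorem}

The proof in \cite{Gi} obtains polarity from a local study of orbits
near a regular point, which involves isotropy groups, Hessians of height
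functions, and the continuous dependence of their maxima on the orbit.
It treats finite groups by means of Voronoi partitions and faces of
orbit polytopes, and it links the two parts by an isomorphism between
semigroups of invariant convex sets. None of these is needed here.
Instead, we apply \SP{} to many orbits at once. Put
$$h(u,v)=h_G(u,v)=\max_{g\in G}\scal{gu}{v}.$$
Call $u$ and $v$ {\it aligned} if $h(u,v)=\scal{u}{v}$, that is, if
$|u-v|$ is the distance between $O_u$ and $O_v$. A set is aligned if any
two of its points are. An aligned set that meets every orbit will be
called an {\it aligned transversal}. In the matrix example above, the
diagonal matrices with nonincreasing entries form one. The key step is a
direct proof of the next statement.

\begin{proposition}\label{key}
The group $G$ satisfies \SP{} if and only if it has an aligned
transversal.
\end{proposition}

Closed convex cones that are aligned transversals are known in
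majorization theory as Eaton cones (\cite{Ea}; see also \cite{Le}). A
finite group has one exactly when it is a Coxeter group (\cite{EP},
\cite{St}). The work closest to ours is that of Larotonda and Tam
\cite{LT}. They observe that an Eaton cone spans a Cartan subspace
\cite[Lemma~3.1]{LT}, and we repeat their argument in
Section~\ref{last}. They also show that \SP{} is equivalent to the
existence of an Eaton cone \cite[Theorem~6.1]{LT}, but they deduce this
from Theorem~\ref{main}, which they quote. Mixon and Qaddura \cite{MQ}
arrive at polar groups and reflection groups from another condition, the
positive definiteness of the kernel $h$.

What we believe to be new is the passage from \SP{} to an aligned
transversal, which lets us reverse the order of deduction in \cite{LT}.
The other steps are short versions of known arguments. The converse half
of Proposition~\ref{key} is the usual proof of inequalities of Ky Fan
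type. The reduction to $W$ follows the plan of \cite{Gi}:
Proposition~\ref{pol} below expresses \cite[Proposition~2(iv)]{Gi} in
terms of support functions, and rests on the same use of critical
points; its prototype is Kostant's convexity theorem \cite{Ko}. For
finite groups we use the classical connectedness argument that extracts
generators from a fundamental domain.

No result of these papers is assumed. Besides basic facts on convex sets
and Lie groups, we use Tychonoff's theorem, Sard's theorem, and the
simple transitivity of a Coxeter group on its chambers.

We shall use the following properties of $h$ without comment. It is
continuous, symmetric, and $G$-invariant in each variable separately;
moreover, $h(u,v)\geq\scal{u}{v}$ and $h(v,v)=|v|^2$. Since $h(u,\cdot)$
is the support function of $\wh O_u$, and support functions are additive
and determine compact convex sets,
\begin{equation}\label{supp}
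\wh O_{v_1}+\dots+\wh O_{v_k}=\wh O_w
\quad\Longleftrightarrow\quad
h(v_1,\cdot)+\dots+h(v_k,\cdot)=h(w,\cdot).
\end{equation}
The identity element of $G$ is denoted by $e$.

\section{Preparatory material}

If $u$ and $v$ are aligned and $\xi\in\frg$, then the function
$t\mapsto\scal{u}{\exp(t\xi)v}$ has a maximum at $t=0$. Differentiating,
we get
\begin{equation}\label{crit}
u,v\ \mbox{aligned}\quad\Longrightarrow\quad u\perp\frg v.
\end{equation}
Aligned points $u,v$ of the same orbit coincide, because
$\scal{u}{v}=|u|^2=|v|^2$. Thus an aligned transversal meets each orbit
exactly once. It is also closed, since its closure is again an aligned
transversal.

\begin{proof}[Proof of Proposition~\ref{key}]
Assume \SP, and take any finitely many orbits $O_1,\dots,O_k$. The convex
hull of $O_1+\dots+O_k$ is $\wh O_1+\dots+\wh O_k$, which equals
$\wh O_w$ for some $w$. This set lies in the ball of radius $|w|$ about
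the origin, so $w$ is an extreme point of it. Hence $w=v_1+\dots+v_k$
with $v_i\in O_i$. Applying (\ref{supp}) in each variable of $h$, we
obtain
$$\sum_{i,j}\scal{v_i}{v_j}=|w|^2=h(w,w)=\sum_{i,j}h(v_i,v_j).$$
Each term on the left is at most the corresponding term on the right. So
the terms are equal, and $\{v_1,\dots,v_k\}$ is aligned.

Now consider the product of all orbits, whose elements are the ways to
choose one point in each orbit. It is compact by Tychonoff's theorem.
For each pair of orbits, the requirement that the two chosen points be
aligned defines a closed subset of the product. We have just shown that
any finitely many of these subsets have a common element. Therefore all
of them do, and such an element is an aligned transversal.

Conversely, let $C$ be an aligned transversal and $u,v,c\in C$. Then
$$\scal{u+v}{c}\leq h(u+v,c)\leq h(u,c)+h(v,c)=\scal{u+v}{c}.$$
Hence $h(u+v,\cdot)=h(u,\cdot)+h(v,\cdot)$ on $C$ and, by invariance, on
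$GC=\frv$. By (\ref{supp}), $\wh O_u+\wh O_v=\wh O_{u+v}$. As $C$ meets
every orbit, this is \SP.
\end{proof}

The second proposition reduces the polar case to the finite one.

\begin{proposition}\label{pol}
Let $\fra$ be any Cartan subspace of a polar group $G$. Then its Weyl
group $W$ is finite and $h_G=h_W$ on $\fra\times\fra$. Consequently, $G$
satisfies \SP{} if and only if $W$ does.
\end{proposition}

\begin{proof}
The group $N=\{g\in G:\,g\fra=\fra\}$ is a compact Lie group. Its Lie
algebra maps $\fra$ into $\fra\cap\fra^\perp=\{0\}$ by (B). So the
identity component of $N$ acts trivially on $\fra$, and $W$ is finite.

By (B), each $a\in\fra$ defines a linear map $\frg\to\fra^\perp$,
$\xi\mapsto\xi a$. Call $a$ {\it generic} if this map is onto. The smooth
map $G\times\fra\to\frv$, $(g,a)\mapsto ga$, is surjective by (A), and
its critical values have measure zero by Sard's theorem. Hence its
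differential is onto at some point $(g,a)$. The image of this
differential is $g(\frg a+\fra)$, so $a$ is generic. Thus some minor of
order $\dim\fra^\perp$ of the map $\xi\mapsto\xi a$ is a nonzero
polynomial in $a$, and generic points are dense in $\fra$.

Let $a,b$ be generic, and choose $g\in G$ so that $ga$ and $b$ are
aligned. By (\ref{crit}), $ga\perp\frg b=\fra^\perp$, that is,
$ga\in\fra$. Then (B) gives
$$g(\fra^\perp)=g(\frg a)=\frg(ga)\subseteq\fra^\perp,$$
so $g\in N$. Therefore $h_G(a,b)=\scal{ga}{b}\leq h_W(a,b)\leq h_G(a,b)$.
By continuity, $h_G=h_W$ on all of $\fra\times\fra$.

Finally, by (\ref{supp}), \SP{} says that for all $u,v$ there is $w$
such that $h(u,x)+h(v,x)=h(w,x)$ for all $x$. By (A) and the invariance
of $h$, this statement is unchanged if $u,v,w,x$ are all restricted to
$\fra$. It then becomes \SP{} for $W$.
\end{proof}

\section{\SP{} for finite groups}

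The {\it mirrors} of a Coxeter group are the fixed hyperplanes of its
reflections, and its {\it chambers} are the connected components of the
complement of the mirrors. We need one textbook fact: a Coxeter group
permutes its chambers simply transitively
(\cite[Ch.~V, \S3, Theorem~1]{Bo}).

\begin{theorem}\label{fin}
For a finite group $G\subseteq\OO(\frv)$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $G$ satisfies \SP;
\item[\rm(ii)] some closed set $C$ meets each orbit exactly once;
\item[\rm(iii)] $G$ is a Coxeter group.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\,\Rightarrow\,$(ii). Take the aligned transversal given by
Proposition~\ref{key}.

(ii)$\,\Rightarrow\,$(iii). Let $R$ be the subgroup generated by all
reflections in $G$, and let $X$ be the set of points fixed by no element
of $G\setminus R$. Since $R$ is normal, $X$ is $G$-invariant. It is the
complement of finitely many subspaces of codimension at least $2$, so it
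is nonempty and connected.

The closed sets $RC$ and $(G\setminus R)C$ cover $\frv$, and they have no
common point in $X$. Indeed, if $x=rc=gc'$ with $r\in R$,
$g\in G\setminus R$ and $c,c'\in C$, then $c=c'$ by (ii), so the element
$gr^{-1}\notin R$ fixes $x$. Hence only one of the two sets meets $X$.
But $X$, being invariant, meets $gC$ for every $g\in G$. It follows that
$G\setminus R$ is empty.

(iii)$\,\Rightarrow\,$(i). Let $D$ be a chamber and $u,v\in D$. Choose
$g\in G$ so that $gu$ and $v$ are aligned. If $s\in G$ is the reflection
in a mirror with unit normal $\alpha$, then
$$0\leq\scal{gu-sgu}{v}=2\scal{gu}{\alpha}\scal{v}{\alpha}.$$
So no mirror separates $gu\in gD$ from $v\in D$. Hence $gD=D$, and
$g=e$. Thus $D$ is aligned, and so is its closure. The closure meets
every orbit because $G$ is transitive on the chambers, and
Proposition~\ref{key} yields \SP.
\end{proof}

\section{Proof of the main theorem}\label{last}

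\begin{proof}[Proof of Theorem~\ref{main}]
We first show that \SP{} implies polarity. Let $C$ be the aligned
transversal given by Proposition~\ref{key}, and let $\fra$ be its linear
span. Then (A) holds since $GC=\frv$. By (\ref{crit}),
$\scal{u}{\xi v}=0$ for all $\xi\in\frg$ and $u,v\in C$. By bilinearity,
the same is true for all $u,v\in\fra$, which is (B).

We may therefore assume that $G$ is polar. Let $W$ be the Weyl group of
an arbitrary Cartan subspace. By Proposition~\ref{pol}, $W$ is finite,
and $G$ satisfies \SP{} if and only if $W$ does. By Theorem~\ref{fin},
the latter holds if and only if $W$ is a Coxeter group.
\end{proof}

\end{document}
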